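\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\title{\bf Log-concavity in the genus for maps, hypermaps and triangulations with any number of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
By a theorem of Stanley, one-face hypermaps of a fixed edge-type have a log-concave genus distribution, and Bai and Chen extended this to some two-face families. These results come from the location of zeros. In this paper, we prove log-concavity for three classical families in which the number of faces is unbounded: rooted maps with $n$ edges, rooted hypermaps with $n$ darts, and rooted triangulations with $2n$ faces. The result holds for every size and every genus. In particular, the log-concavity conjecture of Gross, Robbins and Tucker, which fails for individual graphs, is true on average over connected graphs and over connected cubic graphs. We also show that the genus increases with the size in the likelihood ratio order. The proof does not use zeros. It rests on a maximum principle for the recurrences of Goulden--Jackson, Carrell--Chapuy and Kazarian--Zograf.

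\vskip 10pt
\noindent{\bf Keywords:} Hypermap, Triangulation, Genus distribution, Log-concavity, Unimodality, Quadratic recurrence

\noindent{\small Mathematics Subject Classifications 2020: 05A20, 05A15, 05C10}

\section{Introduction}

A map is a connected graph, with loops and multiple edges allowed, drawn on a closed oriented surface so that every face is a disc. It is a triangulation if all faces have degree three. A hypermap with $n$ darts is a pair $(\alpha,\beta)$ of permutations of $n$ points that generates a transitive group, or equivalently a bipartite map with $n$ edges. The cycles of $\alpha$, $\beta$ and $\alpha\beta$ are its hyperedges, vertices and faces. If $\kappa$ counts cycles, its genus $g$ is given by
\[
\kappa(\alpha)+\kappa(\beta)+\kappa(\alpha\beta)=n+2-2g.
\]
The cycle-types of $\alpha$ and $\alpha\beta$ are called the edge-type and the face-type. Thus maps with $n$ edges have edge-type $[2^n]$, and triangulations with $2n$ faces have edge-type $[2^{3n}]$ and face-type $[3^{2n}]$. All objects are rooted at a dart and counted up to isomorphism.

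A sequence $(a_g)$ is log-concave if $a_g^2\ge a_{g-1}a_{g+1}$ for all $g$. Gross, Robbins and Tucker~\cite{GRT} proved that the embeddings of a one-vertex graph, counted by genus, form such a sequence, and they conjectured the same for every graph. Mohar~\cite{Mohar} disproved the conjecture. For hypermaps, Stanley~\cite{Stanley} showed that the cycle polynomial of one-face hypermaps of any edge-type has only imaginary zeros, which implies log-concavity. Bai and Chen~\cite{BC1} obtained the same conclusion for the face-type $[2,n-2]$ when all hyperedges have size at least three. Later~\cite{BC2} they treated the face-type $[p,n-p]$ when all hyperedges have size greater than $p$. All these proofs start from explicit character formulas.

When the number of faces grows with the size, the results on the shape of the genus distribution that we know of are asymptotic. Gao~\cite{Gao} proved that the genus of a random triangulation is asymptotically normal. Budzinski and Louf~\cite{BL} counted triangulations of genus proportional to $n$ up to a factor $e^{o(n)}$. The rate function in their formula is concave; see Budzinski, Chapuy and Louf~\cite[Lemma~6]{BCL}, who credit the proof to Elvey Price. Estimates of this precision do not compare three consecutive terms.

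Let $T_g(n)$, $M_g(n)$ and $H_g(n)$ be the numbers of genus $g$ rooted triangulations with $2n$ faces, rooted maps with $n$ edges, and rooted hypermaps with $n$ darts, respectively. Our main result (Theorem~\ref{thm:main}) is that each of the three arrays $A=T,M,H$ satisfies
\[
A_g(n)^2\ \ge\ \frac{n}{n-2}\,A_{g-1}(n)\,A_{g+1}(n)\qquad\text{for all $g\ge1$ and $n\ge3$.}
\]
So the three genus distributions are strictly log-concave, and hence unimodal. Zeros cannot be used for this purpose, since the genus polynomial of maps has non-real zeros for large $n$ (see the end of Section~\ref{sec4}). We do not settle the corresponding question for an arbitrary prescribed edge-type and face-type.

The idea is to prove log-concavity in the size first. The known quadratic recurrences can be read as linear equations for the numbers of genus $g$. The kernel of the equation counts planar objects, and its source comes from smaller genera. The kernel is log-convex, and this lets log-concavity pass from the source to the solution. That step is a variable-coefficient relative of the closure theorem of Barlow, Marshall and Proschan~\cite{BMP} for monotone hazard rates. The quadratic part of the source is small enough to be absorbed. A comparison argument then turns log-concavity in the size into log-concavity in the genus.

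The paper is organized as follows. Section~\ref{sec2} recalls the recurrences and sets up some notation for sequences. Section~\ref{sec3} treats each fixed genus. Section~\ref{sec4} contains the main theorem, its consequences, and a discussion of zeros.

\section{Preliminaries}\label{sec2}

The three families are handled together, and we refer to them as the cases $T$, $M$ and $H$. In these cases put, respectively,
\[
s=0,\ 1,\ 2\qquad\text{and}\qquad \ell_n=3n+2,\ \ 2n+1,\ \ n,
\]
and write $f_g(n)=\ell_nA_g(n)$. By convention $T_0(0)=M_0(0)=1$, and $f_0(-1)=1/2$ in case $T$. All other values with $n\le0$ are zero.

\begin{theorem}[Goulden--Jackson~\cite{GJ}, Carrell--Chapuy~\cite{CC}, Kazarian--Zograf~\cite{KZ1,KZ2}]\label{thm:rec}
Let $\sum^*$ run over $h,k,i,j\ge0$ with $h+k=g$ and $i+j=n-2$. For $g,n\ge1$,
\begin{align*}
(n+1)T_g(n)&=4n(3n-2)f_{g-1}(n-2)+4f_g(n-1)+4\,{\textstyle\sum^*}f_h(i)f_k(j),\\
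(n+1)M_g(n)&=(n-1)(2n-1)f_{g-1}(n-2)+4f_g(n-1)+3\,{\textstyle\sum^*}f_h(i)f_k(j),\\
(n+1)H_g(n)&=(n-1)^2f_{g-1}(n-2)+3(2n-1)H_g(n-1)+3f_g(n-2)\\
&\qquad+{\textstyle\sum^*}(6i+4)H_h(i)f_k(j).
\end{align*}
\end{theorem}

For $n\ge1$, the planar numbers are classical~\cite{MNS,Tutte}:
\begin{equation}\label{eq:planar}
T_0(n)=\frac{2^{2n+1}(3n)!!}{(n+2)!\,n!!},\qquad
M_0(n)=\frac{2\cdot3^n(2n)!}{n!\,(n+2)!},\qquad
H_0(n)=\frac{3\cdot2^{n-1}(2n)!}{n!\,(n+2)!}.
\end{equation}
It follows that, for $n\ge1$, we have $A_g(n)>0$ exactly when $n\ge 2g-1+s$. Throughout, $\sigma=\sqrt{1-z}$. We will also use the formula for hypermaps on the torus~\cite{Arques,KZ2}:
\begin{equation}\label{eq:torus}
\sum_n H_1(n)\Big(\frac z8\Big)^n=\frac{(1-\sigma)^3}{16\sigma^2(3+\sigma)}.
\end{equation}

We identify a sequence $U=(U_n)$ with the series $\sum_nU_nz^n$. Inequalities between series are coefficientwise, $UV$ is the product of series, and $U\circ V$ is the termwise product. We write
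\[
\Delta U=(1-z)U,\qquad \Sigma U=\frac{U}{1-z},\qquad \vartheta U=z\frac{dU}{dz}.
\]
Let $\LL$ be the set of sequences that vanish before some index $n_0\ge s+1$ and are positive, nondecreasing and log-concave from $n_0$ on. We often use that a sum of nonnegative log-convex sequences is log-convex.

Let $b\ge0$ be an integer, and let $U\ge0$ vanish for $n\le0$. We say that $U$ \emph{has order $b$} if $\E_bU:=\vartheta\Delta U-bU\ge0$, that is, if
\[
(n-b)U_n\ge nU_{n-1}\qquad\text{for all }n\ge1.
\]
Equivalently, $U_n=0$ for $n<b$, and $U_n/\binom nb$ is nondecreasing for $n\ge b$. Order $b$ implies every smaller order, and it is preserved by sums.

\begin{lemma}\label{lem:order}
Suppose $U$ has order $b$ and $V$ has order $b'$. Then $zU$ has order $b$, and $zUV$ has order $b+b'+1$. Moreover, $X=z^2U$ satisfies
\begin{equation}\label{eq:sums}
(n-2-b)X_n\ge(n-2)X_{n-1},\qquad (\Sigma X)_n\le\frac{n-1}{b+1}X_n,\qquad (\Sigma^2X)_n\le\frac{(n-1)^2}{(b+1)^2}X_n .
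\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\binom{n-1}{b}/\binom nb$ is nondecreasing. The second follows from
\[
\E_{b+b'+1}(zUV)=z\,(V\,\E_bU+U\,\E_{b'}V).
\]
The first inequality in \eqref{eq:sums} is the definition of order. The second follows from $\sum_{j\le m}\binom jb=\frac{m+1}{b+1}\binom mb$, and the third is the second applied twice.
\end{proof}

\section{Hypermaps of a fixed genus}\label{sec3}

\subsection{A common form of the recurrences}

Define $F^g_n$ and the auxiliary data by the following table, and put $e_n=1/\ell_n$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
 & F^g_n/f_g(n) & w_n & \varepsilon & \nu & K\\ \hline
T & 12^g/\big(36\,(12\sqrt3)^n\big) & n(n-\tfrac23) & 0 & 0 & 1\\
M & 36^g/(24\cdot12^n) & (n-1)(n-\tfrac12) & 0 & 0 & 1\\
H & 3\cdot64^g/(32\cdot8^n) & (n-1)^2 & \tfrac14 & \tfrac23 & 4/(3+\sigma)
\end{array}
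\]
In all cases $w_n=(n-\xi)(n-\eta)$ with $0\le\xi,\eta\le1$, and $(n-1)^2\le w_n\le n^2$ for $n\ge1$. The series $K$ has nonnegative coefficients and constant term $1$. Define $P=\sum_{i\ge1}p_iz^i$ by
\[
p_i=\frac32\Big(\frac{2}{3\sqrt3}\Big)^{i}\frac{\Gamma(3i/2-1)}{i!\,\Gamma(i/2)},\qquad
1-P=\frac{\sigma(\sigma+2)}3,\qquad 1-P=\frac{\sigma(\sigma+3)}4
\]
in the cases $T$, $M$ and $H$, respectively. For a sequence $U$ that vanishes for $n\le s$, let
\[
\D U=(1-P)U+(1-\varepsilon z)(e\circ U),\qquad \widetilde U_n=\Big(1+\frac\nu n\Big)U_n .
\]

\begin{proposition}\label{prop:normal}
For $g\ge1$ we have $\D F^g=KS^g$, where
\[
S^g_n=w_nF^{g-1}_{n-2}+Z^g_n,\qquad Z^g=z^2\sum_{h=1}^{g-1}\widetilde F^hF^{g-h}.
\]
\end{proposition}

\begin{proof}
Multiply the three recurrences by $3$, $2$ and $1$, respectively, so that the left side is $(1+e_n)f_g(n)$. Rescale as in the table, and move all terms involving genus $g$ to the left. The right side is then $S^g$.

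In the cases $T$ and $M$, the left side is $(1-P)F^g+e\circ F^g$ with $p_1=1/\sqrt3$ and $p_1=2/3$, respectively, and $p_i=2F^0_{i-2}$ for $i\ge2$. By \eqref{eq:planar}, this is the series $P$ defined above.

In case $H$, let $\phi=\sum_{n\ge1}H_0(n)(z/8)^n=(2\sigma^3-2+3z)/z^2-3/4$. The left side is
\[
\Big(1-\frac{3z}4-\frac{3z^2}{64}-\frac{z^2}{16}(3\vartheta+1)\phi\Big)F^g+\Big(1-\frac{3z}8-\frac{z^2}{16}\vartheta\phi\Big)(e\circ F^g).
\]
The two brackets equal $\sigma(\sigma+3)^2/16$ and $(4-z)(\sigma+3)/16$. Multiplying by $K$ gives $\D F^g$.
\end{proof}

We next compare $P$ with $1-\sigma=\sum_{i\ge1}a_iz^i$. The sequence $(a_i)$ is log-convex, and its tails are
\[
\bar a_i:=\sum_{j>i}a_j=4^{-i}\binom{2i}{i}=2(i+1)a_{i+1}.
\]
Put $\chi_i=p_i/a_i$ and $q=\sum_{i\ge0}q_iz^i=(1-P)/(1-z)$.

\begin{lemma}\label{lem:kernel}
We have $P(1)=1$, and $(\chi_i)$ is positive, nonincreasing and log-convex. Consequently, $(p_i)$ is log-convex, and
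\begin{equation}\label{eq:tails}
\vartheta P\ge\tfrac12\,zq,\qquad q_i\ge\chi_\infty\bar a_i,\qquad\text{where }\chi_\infty=\lim_i\chi_i .
\end{equation}
\end{lemma}

\begin{proof}
In case $M$ we have $\chi=(\frac43,\frac23,\frac23,\ldots)$, and in case $H$ we have $\chi=(\frac54,\frac34,\frac34,\ldots)$. In case $T$, the duplication and triplication formulas for $\Gamma$ give
\begin{equation}\label{eq:chi}
\chi_i=\sqrt{\tfrac23}\;\frac{\Gamma(\frac i2-\frac13)\Gamma(\frac i2+\frac13)}{\Gamma(\frac i2-\frac14)\Gamma(\frac i2+\frac14)}
=\sqrt{\tfrac23}\,\prod_{k\ge0}\Big(1+\frac{7/36}{(i+2k)^2-4/9}\Big),
\end{equation}
and every factor is decreasing and log-convex in $i$. In particular $P(1)$ is finite. Lagrange inversion shows that $z^2=P^2(3-2P)$, so $(1-P(1))^2(1+2P(1))=0$ and $P(1)=1$.

In all cases it follows that $q_{i-1}=\sum_{j\ge i}\chi_ja_j$. This lies between $\chi_\infty\bar a_{i-1}$ and $\chi_i\bar a_{i-1}=2ip_i$.
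\end{proof}

The equation $\D U=B$ can be written as
\begin{equation}\label{eq:renewal}
U_n=\sum_{i\ge1}\pi_{n,i}U_{n-i}+\frac{B_n}{1+e_n},\qquad \pi_{n,i}=\frac{p_i+\varepsilon e_{n-1}\delta_{i,1}}{1+e_n}.
\end{equation}
Hence $\D U\ge0$ implies $U\ge0$. Each $\pi_{n,i}$ is nondecreasing in $n\ge s+1$. This is clear except for $i=1$ in case $H$, where $\pi_{n,1}=\frac58-\frac{3n-5}{8(n^2-1)}$ and $n\ge3$.

The following lemma is the maximum principle mentioned in the introduction.

\begin{lemma}\label{lem:transfer}
Suppose $S\in\LL$ and $\D U=KS$.
\begin{itemize}
\item[(i)] The sequence $U$ belongs to $\LL$ and has the same support as $S$. On this support, $U_n/S_n$ is nondecreasing.
\item[(ii)] If $S$ has order $b$, then so does $U$.
\item[(iii)] In the cases $T$ and $M$, the sequence $U$ has order $b$ provided that $(n-b)S_n\ge(n-\frac12)S_{n-1}$ for all $n\ge1$.
\end{itemize}
\end{lemma}

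\begin{proof}
Put $B=KS$. We begin with (ii). By Lemma~\ref{lem:order}, $B$ has order $b$. Divide \eqref{eq:renewal} by $\binom nb$. The ratios $\binom{n-i}b/\binom nb$ are nondecreasing in $n$, so by induction on $n$ every term on the right is nondecreasing. This proves (ii). Taking $b=0$ shows that $B$ and $U$ are nondecreasing. Both have the same support as $S$.

For (i), suppose first that $B$ is known to be log-concave. Assume that $U$ is not, and let $n$ be the least index with $U_{n-1}U_{n+1}>U_n^2$. Put $\lambda=U_{n-1}/U_n\in(0,1]$, and obtain $U'$ from $U$ by lowering $U_{n+1}$ to $U_n/\lambda$. The numbers $\lambda^jU'_j$ are nondecreasing for $j\le n+1$, and the last three are equal. So, up to index $n+1$, the sequence $U'$ is a nonnegative combination of the truncated geometric sequences
\[
E^m_j=\lambda^{-j}\,\mathbf 1_{j\ge m},\qquad s+1\le m\le n-1 .
\]
For $j\ge m$ we have
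\[
\lambda^j(\D E^m)_j=\big(1-P(\lambda)\big)+\sum_{k\ge1}p_{j-m+k}\lambda^{j-m+k}+\big(e_j-\varepsilon\lambda e_{j-1}\mathbf 1_{j>m}\big).
\]
The first two terms are nonnegative and log-convex in $j\ge m$ by Lemma~\ref{lem:kernel}. So is the third when $\varepsilon=0$. In case $H$, the third term equals $(1-\lambda)/j+\lambda v_j$ for $j>m$, where $v_j=\frac{3j-4}{4j(j-1)}$, and it is larger than this expression for $j=m$. The inequality $v_{j-1}v_{j+1}\ge v_j^2$ amounts to $2(j-\frac43)^2\ge j(j-1)$, which holds for $j\ge4$. As $m\ge3$, the third term is again log-convex.

Therefore $B'=\D U'$ satisfies $B'_{n-1}B'_{n+1}\ge (B'_n)^2$. But $B'_{n-1}=B_{n-1}>0$, $B'_n=B_n$ and $B'_{n+1}<B_{n+1}$. This contradicts the log-concavity of $B$.

If $K=1$, then $B=S$ is log-concave. In case $H$ we have $\big(1-\frac14\sum_ia_iz^i\big)B=S$. The argument just given, with $a_i/4$ in place of $p_i$ and with $e=0$, shows that $B$ is log-concave. Thus $U\in\LL$ in all cases.

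By log-concavity, $S_{n-i}/S_n$ and $U_{n-i}/U_n$ are nondecreasing in $n$. Hence $B_n/S_n=\sum_iK_iS_{n-i}/S_n$ is nondecreasing, while
\[
B_n/U_n=(1+e_n)\Big(1-\sum_i\pi_{n,i}U_{n-i}/U_n\Big)
\]
is nonincreasing. This completes the proof of (i).

For (iii), applying $\E_b$ to $(1-P)U+e\circ U=S$ gives
\[
(\D\E_bU)_n=(\E_bS)_n+\big((\vartheta P)\Delta U\big)_n+n(e_{n-1}-e_n)U_{n-1}.
\]
By \eqref{eq:tails}, the middle term is at least $\frac12\big((1-P)U\big)_{n-1}=\frac12(S_{n-1}-e_{n-1}U_{n-1})$. Also $n(e_{n-1}-e_n)\ge\frac12e_{n-1}$. Hence $(\D\E_bU)_n\ge(n-b)S_n-(n-\frac12)S_{n-1}\ge0$, and so $\E_bU\ge0$.
\end{proof}

We also need to compare $\D$ with multiplication by $1-P$. Let $G=K/(1-P)$, a series with nonnegative coefficients.

\begin{lemma}\label{lem:compare}
Suppose $\D U=KS$ and $U$ has order $b\ge1$. Then
\[
(1-P)U\ge\frac b{b+1}KS,\qquad GS\le\frac{b+1}{b}\,U,\qquad \Delta U\le G\,\Delta S .
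\]
\end{lemma}

\begin{proof}
Since $q_0=1$ and $e_n\le1/n$, we have $(1-P)U=q\,\Delta U\ge\Delta U\ge b\,(e\circ U)$. Together with $KS\le(1-P)U+e\circ U$, this gives the first inequality. Dividing by $1-P$ gives the second. For the third, write
\[
U=GS-\frac{1-\varepsilon z}{1-P}\,(e\circ U).
\]
The fraction has nonnegative coefficients because $p_1\ge\varepsilon$. The sequence $e\circ U$ is nondecreasing because $U_n/n$ and $ne_n$ are. Now apply $\Delta$.
\end{proof}

\subsection{Genus one}

Let $\mu=1$ in the cases $T$ and $M$, and $\mu=11/9$ in case $H$. Then $1+\nu/n\le\mu$ for $n\ge s+1$.

\begin{proposition}\label{prop:one}
The sequences $S^1$ and $F^1$ belong to $\LL$. Moreover, $F^1$ has order $1$, and
\begin{equation}\label{eq:one}
\mu\,\Delta F^1\le\frac16\cdot\frac z{1-z}.
\end{equation}
\end{proposition}

\begin{proof}
Write $S=S^1$, so that $S_n=w_nF^0_{n-2}$.

\emph{Case $H$.} Here $S_n=\frac9{64}\frac{(n-1)(n-2)}n\bar a_{n-2}$ for $n\ge3$. For $n\ge4$ the ratio $S_n/S_{n-1}=1+\frac{n^2-5}{2n(n-2)(n-3)}$ is decreasing and exceeds $1$. So $S\in\LL$, and $F^1\in\LL$ by Lemma~\ref{lem:transfer}. The series $F^1$ is obtained by applying $6\vartheta$ to \eqref{eq:torus}, which gives
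\[
\Delta^2F^1=\tfrac9{128}\,z^2(1-\sigma)K^2 .
\]
The coefficients of this series are nonnegative and sum to $1/8$. Hence $F^1$ is convex, so it has order $1$, and $\mu(\Delta F^1)_n\le11/72<1/6$.

In the other two cases it suffices to prove that
\begin{equation}\label{eq:base}
S\in\LL,\qquad (n-1)S_n\ge(n-\tfrac12)S_{n-1},\qquad \Delta S\le\tfrac16z^{s+1}q .
\end{equation}
Indeed, Lemma~\ref{lem:transfer} then shows that $F^1\in\LL$ has order $1$, and Lemma~\ref{lem:compare} gives $\Delta F^1\le\frac16z^{s+1}/(1-z)$.

\emph{Case $M$.} Here $S_n=\frac16(n-1)\bar a_n$ for $n\ge2$. For $n\ge3$ we have $S_n/S_{n-1}=1+\frac{n+1}{2n(n-2)}$, which gives the first two claims in \eqref{eq:base}. For the third, $S_2=1/16$, and for $n\ge3$,
\[
(\Delta S)_n=\frac{n+1}{12n}\bar a_{n-1}\le\tfrac19\bar a_{n-1}\le\tfrac16q_{n-1}\le\tfrac16q_{n-2}.
\]

\emph{Case $T$.} Here $S_n=\frac12w_np_n$ for $n\ge1$. By \eqref{eq:chi},
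\[
S_n=\tfrac14(n-\tfrac23)\chi_n\bar a_{n-1}
=\tfrac14\sqrt{\tfrac23}\;n\bar a_n\prod_{k\ge0}\Big(1-\frac{5/36}{(n+2k+1)^2-1/9}\Big).
\]
Every factor of the product is increasing and log-concave in $n$, and the sequence $n\bar a_n$ has consecutive ratios $(n-\frac12)/(n-1)$. This gives the first two claims in \eqref{eq:base}. For the third, $S_1=\frac1{6\sqrt3}<\frac16$ and $S_2-S_1=\frac4{27}-\frac1{6\sqrt3}<0.06<\frac16q_1$. For $n\ge3$ we use $\chi_n\le\chi_{n-1}\le\chi_2=\frac89$ and \eqref{eq:tails}:
\[
(\Delta S)_n\le\frac{\chi_n}8\cdot\frac{n-4/3}{n-3/2}\,\bar a_{n-1}\le\tfrac{10}{81}\bar a_{n-1}\le\tfrac16\sqrt{\tfrac23}\,\bar a_{n-1}\le\tfrac16q_{n-1}. \qedhere
\]
\end{proof}

\subsection{Genus at least two}

We first bound the quadratic term. Put
\[
c_2=\tfrac16,\qquad c_3=\tfrac13,\qquad c_g=\tfrac7{12}\quad(g\ge4),
\]
and note that $c_g\le(g-1)/5$ for all $g\ge2$.

\begin{lemma}\label{lem:quadratic}
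Let $g\ge2$, and suppose that $F^h$ has order $2h-1$ for $1\le h<g$. Then $Z^g$ has order $2g-1$, and
\[
0\le\Delta^2Z^g\le c_g\,z^3F^{g-1}.
\]
\end{lemma}

\begin{proof}
For $h<g$ and $b=2h-1$,
\[
\frac{\widetilde F^h_n}{\binom{n+1}b}=\frac{F^h_n}{\binom nb}\cdot\frac{n+\nu}{n+1}\cdot\frac{n+1-b}n
\]
is nondecreasing. So $z\widetilde F^h$ has order $2h-1$, and $Z^g$ has order $2g-1$ by Lemma~\ref{lem:order}.

Write $D^h=\Delta F^h$. Since $0\le\Delta\widetilde F^h\le\mu D^h$, we have $0\le\Delta^2Z^g\le Y^g$, where
\[
Y^g=\mu z^2\sum_{\substack{h+k=g\\ h,k\ge1}}D^hD^k.
\]
Let $V^g$ be the part of $Y^g$ with $h,k\ge2$. By \eqref{eq:one}, each term of $Y^g$ with $h=1$ or $k=1$ is at most $\frac16z^3F^{g-1}$. Thus $Y^g\le c_gz^3F^{g-1}$ for $g=2,3$. The same holds for $g\ge4$ once we show, by induction on $g$, that
\begin{equation}\label{eq:V}
V^g\le y_g\,z^3F^{g-1},
\end{equation}
where $y_3=0$ and
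\[
y_g=\frac{2g-2}{2g-3}\,t_g,\qquad t_g=\Big(\frac12+\frac1{g-2}\Big)y_{g-1}+\frac1{2(g-2)^2}.
\]
Indeed, $y_4=\frac3{20}$ and $y_5=\frac{13}{63}$, and for $g\ge6$ the bound $y_{g-1}\le\frac14$ gives $y_g\le\frac{10}9(\frac3{16}+\frac1{32})<\frac14$. So $y_g\le\frac14$ always, and $\frac13+\frac14=\frac7{12}$.

Let $g\ge4$ and $X=z^2F^{g-2}$. By Lemma~\ref{lem:compare},
\[
V^g\le z^3GR,\qquad\text{where}\quad R=\mu z^{-1}\sum_{\substack{h+k=g\\ h,k\ge2}}D^h\,\Delta S^k .
\]
We claim that $R\le t_g\,(w\circ X)$. This implies $R\le t_gS^{g-1}$, and \eqref{eq:V} then follows from the second inequality of Lemma~\ref{lem:compare} with $b=2g-3$.

To prove the claim, insert $S^k=w\circ(z^2F^{k-1})+Z^k$ and write $R=R_1+R_2+R_3$. Here $R_1$ comes from the first summand with $k=2$, $R_2$ comes from the first summand with $k\ge3$, and $R_3$ comes from the $Z^k$.

By \eqref{eq:one}, for $n\ge3$ the $n$th coefficient of $\mu\,\Delta\big(w\circ(z^2F^1)\big)$ is
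\[
\mu\big(w_nD^1_{n-2}+(w_n-w_{n-1})F^1_{n-3}\big)\le\frac{n^2+(2n-1)(n-3)}6\le\frac32\binom{n-1}2 ,
\]
and it vanishes for $n<3$. As $\sum_{n\ge3}\binom{n-1}2z^n=z^3/(1-z)^3$, we obtain $R_1\le\frac32\Sigma^2X$. Next, by induction,
\[
R_3=\mu z^{-1}\sum F^h\Delta^2Z^k\le\tfrac7{12}\,\mu z^2\sum F^hF^{k-1}\le\tfrac7{12}\Sigma^2Y^{g-1}\le\tfrac{49}{144}\,z\Sigma^2X\le\tfrac12\Sigma^2X .
\]
Since $F^{g-2}$ has order $2g-5$, the inequalities \eqref{eq:sums} give
\[
R_1+R_3\le2\Sigma^2X\le\frac{w\circ X}{2(g-2)^2}.
\]

It remains to estimate
\[
(R_2)_n=\mu\sum_{\substack{h+k=g-1\\ h,k\ge2}}\ \sum_{i+j=n-1}D^h_i\Big(w_{j+2}D^k_j+(w_{j+2}-w_{j+1})F^k_{j-1}\Big).
\]
Only terms with $i,j\ge3$ are nonzero. For these terms,
\[
w_n-w_{i+2}-w_{j+2}=2(i-1)(j-1)-9+3(\xi+\eta)-\xi\eta>0,
\]
because $3(\xi+\eta)-\xi\eta\ge2$. By the symmetry $(h,i)\leftrightarrow(k,j)$, the products $D^h_iD^k_j$ therefore contribute at most
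\[
\tfrac12w_nV^{g-1}_{n+1}\le\tfrac12y_{g-1}w_nX_n .
\]
Also $w_{j+2}-w_{j+1}\le2j+3\le2(n-1)$. So the products $D^h_iF^k_{j-1}$ contribute at most
\[
2(n-1)(\Sigma V^{g-1})_n\le2(n-1)y_{g-1}(\Sigma X)_{n}\le\frac{y_{g-1}}{g-2}\,w_nX_n .
\]
Adding these estimates proves the claim.
\end{proof}

We can now describe the numbers of each fixed genus.

\begin{theorem}\label{thm:size}
For every $g\ge1$, the sequences $S^g$ and $F^g$ belong to $\LL$, and $F^g$ has order $2g-1$. In particular, the sequences $(3n+2)T_g(n)$, $(2n+1)M_g(n)$ and $nH_g(n)$ are log-concave in $n$.
\end{theorem}

\begin{proof}
We use induction on $g$, starting from Proposition~\ref{prop:one}. Let $g\ge2$, and write
\[
X=z^2F^{g-1},\qquad b=2g-3,\qquad Z=Z^g,\qquad S=S^g=w\circ X+Z.
\]
By Lemma~\ref{lem:quadratic},
\begin{equation}\label{eq:Z}
0\le\Delta^2Z\le c_g\,zX,\qquad Z\le c_g\,z\Sigma^2X .
\end{equation}
Hence $S$ is nondecreasing and has the same support as $X$.

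To prove that $S$ is log-concave, fix $n$ with $X_{n-1}>0$, so that $n\ge4$. Put
\[
r=X_n/X_{n-1},\qquad u=\sqrt{w_{n+1}/w_{n-1}},\qquad x=ru .
\]
By the inequality of arithmetic and geometric means, it is enough to show that
\begin{equation}\label{eq:amgm}
xS_{n-1}+x^{-1}S_{n+1}-2S_n\le0 .
\end{equation}
We have $X_{n+1}\le rX_n$. Also $w_{n-1}w_{n+1}\le(w_n-1)^2$, which is the inequality $(y^2-1)(y'^2-1)\le(yy'-1)^2$ for $y=n-\xi$ and $y'=n-\eta$. So the contribution of $w\circ X$ to the left side of \eqref{eq:amgm} is at most $-2X_n$.

Since $Z_n\ge Z_{n-1}$ and $x\ge1$, the contribution of $Z$ is at most
\[
x^{-1}\Big((\Delta^2Z)_{n+1}+(x-1)^2Z_{n-1}\Big).
\]
The log-concavity of $X$ gives $X_{n-i}\le r^{-i}X_n$. Thus, by \eqref{eq:Z},
\[
(\Delta^2Z)_{n+1}\le c_gX_n,\qquad Z_{n-1}\le c_g\sum_{i\ge0}(i+1)X_{n-2-i}\le\frac{c_gX_n}{(r-1)^2}.
\]
Moreover $u-1\le2/(n-2)$, and $1-1/r\ge b/(n-2)$ by \eqref{eq:sums}. Hence
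\[
\frac{x-1}{r-1}=1+\frac{u-1}{1-1/r}\le1+\frac2b .
\]
So the contribution of $Z$ is at most $c_g\big(1+(1+2/b)^2\big)X_n$. The coefficient of $X_n$ equals $\frac53$ for $g=2$ and $\frac{34}{27}$ for $g=3$, and it is at most $\frac7{12}\cdot\frac{74}{25}$ for $g\ge4$. All these numbers are less than $2$, which proves \eqref{eq:amgm}. Therefore $S\in\LL$, and $F^g\in\LL$ by Lemma~\ref{lem:transfer}(i).

Finally, we determine the order. By \eqref{eq:sums},
\[
(n-b-2)\,w_nX_n\ge(n-2)\,w_nX_{n-1}.
\]
For $n\ge4$ we have $(n-2)w_n\ge nw_{n-1}$ in the cases $M$ and $H$, and $(n-2)w_n\ge(n-\frac12)w_{n-1}$ in case $T$. Since $Z$ has order $b+2$, parts (ii) and (iii) of Lemma~\ref{lem:transfer} show that $F^g$ has order $b+2=2g-1$.
\end{proof}

\section{Log-concavity and zeros}\label{sec4}

For $g\ge1$, let $\rho^g_n=F^g_n/F^{g-1}_n$ when $F^g_n>0$, and let $\rho^g_n=0$ otherwise. For $n\ge1$ this is $A_g(n)/A_{g-1}(n)$ multiplied by $12$, $36$ or $64$, according to the case. We first compare these ratios for different sizes, and then for different genera.

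\begin{proposition}\label{prop:ratio}
For every $g\ge1$, the sequence $\rho^g_n/n$ is nondecreasing in $n\ge1$.
\end{proposition}

\begin{proof}
For $g=1$, the sequence $F^1_n/n$ is nondecreasing by Proposition~\ref{prop:one}, and $F^0_n$ is nonincreasing for $n\ge1$ by \eqref{eq:planar}.

Let $g\ge2$, and keep the notation of the last proof. On the support of $F^g$,
\[
\frac{\rho^g_n}n=\frac{F^g_n}{S_n}\cdot\frac{F^{g-1}_{n-2}}{F^{g-1}_n}\cdot\frac{w_n+\zeta_n}n,\qquad\text{where }\zeta_n=\frac{Z_n}{X_n}.
\]
The first factor is nondecreasing by Lemma~\ref{lem:transfer}(i), and so is the second because $F^{g-1}$ is log-concave. For the third, suppose that $X_{n-1}>0$. By \eqref{eq:Z}, \eqref{eq:sums} and the log-concavity of $X$,
\[
Z_{n-1}\le\frac{c_g\,n}{b+1}(\Sigma X)_{n-2}\le\frac{c_g\,n}{b+1}\cdot\frac{X_{n-1}}{r-1}.
\]
Since $\zeta_n\ge\zeta_{n-1}/r$ and $1-1/r\ge1/(n-1)$, it follows that
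\[
\frac{\zeta_{n-1}}{n-1}-\frac{\zeta_n}n\le\frac{2\zeta_{n-1}}n\Big(1-\frac1r\Big)\le\frac{2c_g}{b+1}\le\frac15 .
\]
On the other hand, $\frac{w_n}n-\frac{w_{n-1}}{n-1}=1-\frac{\xi\eta}{n(n-1)}\ge\frac12$. So the third factor is nondecreasing as well.
\end{proof}

\begin{proposition}\label{prop:step}
For all $g\ge1$ and all $n$, we have $\rho^{g+1}_n\le\rho^g_{n-2}$.
\end{proposition}

\begin{proof}
Write $\rho=\rho^g$, $X=z^2F^g$ and $U_n=\rho_{n-2}F^g_n$. We have to prove that $F^{g+1}\le U$. By \eqref{eq:renewal}, it suffices to show that $\D U\ge KS^{g+1}$. Both sides vanish before the support of $X$, so fix $n$ with $X_n>0$.

By Proposition~\ref{prop:ratio}, we have $\rho_{n-2}-\rho_{n-2-i}\ge\frac in\rho_{n-2}$ for $1\le i<n$. Therefore
\begin{align*}
(\D U)_n&=\rho_{n-2}(\D F^g)_n+\sum_{i\ge1}(p_i+\varepsilon e_{n-1}\delta_{i,1})(\rho_{n-2}-\rho_{n-2-i})F^g_{n-i}\\
&\ge\rho_{n-2}(KS^g)_n+\frac{\rho_{n-2}}n\big((\vartheta P)F^g\big)_n .
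\end{align*}
By \eqref{eq:tails} and Lemma~\ref{lem:compare},
\[
(\vartheta P)F^g\ge\tfrac12\,z\Sigma\big((1-P)F^g\big)\ge\tfrac14\,zK\Sigma S^g .
\]
If $j\le n$ and $X_j>0$, then $j\ge3$, and Proposition~\ref{prop:ratio} gives
\[
\rho_{n-2}S^g_j\ge\rho_{n-2}\,w_jF^{g-1}_{j-2}\ge\frac{n-2}{j-2}\,w_jX_j\ge\frac nj\,w_jX_j .
\]
Let $W_j=(j-1)X_j$. As $w_j/(4j)\ge(j-1)/6$ for $j\ge3$, the last three displays yield
\[
(\D U)_n\ge\Big(K\big(w\circ X+\tfrac16\,z\Sigma W\big)\Big)_n .
\]
Finally, $F^g$ has order $2g-1$, so Lemma~\ref{lem:quadratic} and \eqref{eq:sums} give
\[
Z^{g+1}\le c_{g+1}\,z\Sigma^2X\le\frac{c_{g+1}}{2g}\,z\Sigma W\le\tfrac1{10}\,z\Sigma W .
\]
Since $S^{g+1}=w\circ X+Z^{g+1}$, the proposition follows.
\end{proof}

Combining the two propositions, we arrive at the main theorem.

\begin{theorem}[Log-concavity and unimodality]\label{thm:main}
Let $A$ be any of $T$, $M$ and $H$. If $g\ge1$ and $A_{g+1}(n)>0$, then
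\[
\frac{A_{g+1}(n)}{A_g(n)}\ \le\ \frac{A_g(n-2)}{A_{g-1}(n-2)}\ \le\ \frac{n-2}n\cdot\frac{A_g(n)}{A_{g-1}(n)} .
\]
Consequently, for every $n$, the numbers of rooted triangulations with $2n$ faces, of rooted maps with $n$ edges, and of rooted hypermaps with $n$ darts each form a strictly log-concave and unimodal sequence in the genus.
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{prop:step}, and the second is Proposition~\ref{prop:ratio}. The three sequences have no internal zeros, so log-concavity implies unimodality.
\end{proof}

For illustration, we list one genus polynomial from each family:
\begin{align*}
\textstyle\sum_gT_g(5)x^g&=54912+326496x+396792x^2+50050x^3,\\
\textstyle\sum_gM_g(6)x^g&=24057+56914x+27954x^2+1485x^3,\\
\textstyle\sum_gH_g(7)x^g&=9152+14805x+4956x^2+180x^3 .
\end{align*}

The theorem has the following meaning for graph embeddings. For a connected graph $\mathsf G$, with loops and multiple edges allowed, let $\gamma_g(\mathsf G)$ be its number of rotation systems of genus $g$. Let $\mathrm{Aut}(\mathsf G)$ be its automorphism group, acting on half-edges.

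\begin{corollary}
For every $n\ge1$, the sequence
\[
\sum_{\mathsf G}\frac{\gamma_g(\mathsf G)}{|\mathrm{Aut}(\mathsf G)|},\qquad g=0,1,2,\ldots,
\]
is log-concave when $\mathsf G$ runs over the isomorphism classes of connected graphs with $n$ edges. The same holds when $\mathsf G$ runs over those of connected cubic graphs with $2n$ vertices.
\end{corollary}

\begin{proof}
The group $\mathrm{Aut}(\mathsf G)$ acts freely on the pairs formed by a rotation system and a half-edge, and its orbits are the rooted maps with underlying graph $\mathsf G$. So the first sum is $M_g(n)/(2n)$. By duality, the second is $T_g(n)/(6n)$.
\end{proof}

\begin{corollary}
In any of the three families, let $\mathbf g_n$ be the genus of a uniformly random object of size $n\ge1$. Then $\mathbf g_n\le\mathbf g_{n+1}$ and $\mathbf g_{n+2}\le\mathbf g_n+1$ in the likelihood ratio order, and hence stochastically.
\end{corollary}

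\begin{proof}
Consider the values of $g$ with $A_g(n)>0$. On these values, $A_g(n+1)/A_g(n)$ is nondecreasing in $g$ by Proposition~\ref{prop:ratio}, and $A_{g+1}(n+2)/A_g(n)$ is nonincreasing in $g$ by Proposition~\ref{prop:step}. Any remaining values of $\mathbf g_{n+1}$ lie above this range, and the remaining value of $\mathbf g_{n+2}-1$ lies below it.
\end{proof}

We end by explaining why the method of zeros from~\cite{Stanley,BC1,BC2} cannot prove Theorem~\ref{thm:main}. Bender and Canfield~\cite{BeCa} (see also~\cite{CC}) showed that $M_g(n)\sim\tau_g\,n^{5(g-1)/2}12^n$ for fixed $g$, where $\tau_0=2/\sqrt\pi$, $\tau_1=1/24$ and $\tau_2=7/(4320\sqrt\pi)$. Thus
\[
\lim_{n\to\infty}\frac{M_1(n)^2}{M_0(n)M_2(n)}=\frac{15\pi}{28}<2 .
\]
If $\sum_gM_g(n)x^g$ had only real zeros, Newton's inequalities would force this ratio to be at least $2$. So the polynomial has non-real zeros for all large $n$, although its coefficients are log-concave for every $n$.

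In the language of~\cite{BC1,BC2}, Theorem~\ref{thm:main} proves log-concavity for the connected hypermaps of edge-type $[2^{3n}]$ and face-type $[3^{2n}]$. It would be interesting to know whether the same holds for every pair of types.

\end{document}
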